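# Context-Freeness of Petri Net Reachability Languages is Ackermann-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The firing sequences that lead a Petri net, or a vector addition system with states (VASS), from an initial to a final marking form its reachability language. Whether the set of *all* firing sequences is context-free has been known to be decidable since 1992, but that result does not cover final markings. In this paper we prove that context-freeness of the reachability language is decidable and Ackermann-complete. The upper bound extends to acceptance by covering or by deadlock, and to VASS with nested zero tests. In all these cases the language is context-free exactly when a simple pattern on two counters, which we call a crossing, has bounded size in accepting runs.

**Index Terms.** Vector Addition Systems, Petri Net Languages, Context-Freeness, Nested Zero Tests

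## I. Introduction

Petri nets, or equivalently vector addition systems with states (VASS), describe concurrent systems by counters that range over the natural numbers. The behaviour of a net is a language over its transitions. There are four classical ways to choose this language [18]. The *trace language* contains all firing sequences. The *reachability* (or terminal) language contains those that end in a final marking, the *covering* language those that end above one, and the *deadlock* language those that cannot be extended. A basic question is whether such a language can be described by a simpler device, in particular by a finite automaton or a pushdown automaton (see the survey [2]).

For trace languages this question is well understood. Regularity was shown decidable by Ginzburg and Yoeli [4] and by Valk and Vidal-Naquet [23], and context-freeness by Schwer [22]. In [12], Leroux, Penelle and Sutre gave a simpler proof of Schwer's theorem. They also showed that a trace language is context-free if and only if all its intersections with bounded regular languages are. In [14], Leroux, Praveen and Sutre proved that the problem is ExpSpace-complete. For flat counter systems it is coNP-complete [13]. If transitions carry arbitrary labels, then already regularity of the reachability language is undecidable [23].

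The results on trace languages do not carry over to reachability languages. A trace language may fail to be context-free only because of runs from which the final marking cannot be reached, and recognizing such runs is the Ackermann-complete reachability problem [1], [11], [15]. The same obstacle arises in VASS with nested zero tests (VASSnz), where each test checks that an initial segment of the counters is zero. Reachability in this model was shown decidable by Reinhardt [20]. Guttenberg, Czerwiński and Lasota [6] recently obtained Ackermannian bounds for reachability and boundedness.

**Our contribution.** We show that context-freeness of reachability languages is decidable and Ackermann-complete (Theorem V.5). The upper bound holds for all four kinds of languages and for all VASSnz, and it is primitive recursive in fixed dimension. To our knowledge, decidability was open both for nets with a final marking and for nets with a single zero test. We also extend the characterization of [12] by bounded languages to all these cases (Corollary V.6). For trace languages of plain VASS we do not improve the bound of [14].

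All of this follows from one criterion: the language is context-free if and only if the *crossings* in its accepting runs have bounded size. Necessity is a short argument on parse trees, and the criterion is an instance of the boundedness problem solved in [6]. The main work is sufficiency, which takes four steps.

In step 1 (Lemma VI.3) we show that pumping cycles in a VASS with bounded crossings only produces curves that a stack can follow. This is a geometric form of the nesting condition of [12], which goes back to stratified semilinear sets [3]. In step 2 (Lemma VI.4) we show that in every VASS, each accepting run stays within a constant distance of a curve obtained by pumping. Step 3 (Lemma VI.6) builds the pushdown automaton. In step 4 (Lemma VII.3) we remove the tested counters one at a time.

**Outline of the paper.** Sections II and III fix notation and the model. Section IV collects pumping lemmas. Section V defines crossings and derives the main results from the criterion. Sufficiency of the criterion is proved in Section VI for VASS and in Section VII for VASSnz. Section VIII lists some remaining questions.

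## II. Preliminaries

Vectors are written in boldface and compared componentwise, and $\mathbf x[i]$ is the $i$-th entry of $\mathbf x$. We write $\|\mathbf x\|$ for the maximum norm and $\mathrm{sum}(\mathbf x)$ for the sum of the entries. For a number $K$, expressions such as $\mathbf x+K$, $\min(\mathbf x,K)$ and $\mathbf x\ge K$ are read entrywise.

An infinite sequence of integer vectors is *steady* if each coordinate is either constant or strictly increasing. In the second case we say that the coordinate *grows*. Every sequence that is bounded from below has a steady subsequence. We use the lemmas of Dickson and Higman, and the fact that every infinite sequence in a well-quasi-order (wqo) has an infinite nondecreasing subsequence.

For a path $\pi$ in a finite directed multigraph, the vector $\#\pi$ counts how often each edge occurs. A *cycle* is any path that ends where it starts. A vector indexed by edges is *balanced* if inflow equals outflow at every vertex. By Euler's lemma, in a strongly connected graph every balanced integer vector with all entries at least 1 equals $\#\pi$ for some cycle $\pi$, which may start at any vertex.

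A *bounded expression* is a language $u_0\sigma_1^*u_1\cdots\sigma_k^*u_k$, where the $u_j$ and $\sigma_j$ are words. Context-free languages are closed under finite union, rational transductions and substitution. We write $\mathfrak F_\omega$ for the class of problems decidable in Ackermannian time [21].

## III. Vector Addition Systems and Their Languages

A *VASSnz* $\mathcal V$ of dimension $d$ is a finite directed multigraph $(Q,T)$ of states and transitions, together with an initial configuration and a target. A *configuration* $q(\mathbf x)$ consists of a state $q$ and a vector $\mathbf x\in\mathbb N^d$. There are two kinds of transitions:

1. An *update* adds a vector from $\mathbb Z^d$. It can be fired if the result is nonnegative.
2. A *test of level* $\ell\in\{1,\dots,d\}$ leaves the vector unchanged. It can be fired if the counters $1,\dots,\ell$ are all zero.

The *level* of $\mathcal V$ is the highest level of a test. If there are no tests, then the level is 0 and $\mathcal V$ is a *VASS*. Throughout, $A\ge1$ bounds the norm of all updates, and $\Delta(w)$ is the sum of the updates in a path $w$.

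A *run* is a path fired from a given configuration. A run with $m$ transitions has the *positions* $0,\dots,m$. We write $\mathbf x_t$ for the vector at position $t$, and $\mathrm{ends}(\rho)=(\mathbf x_0,\mathbf x_m)$. A word over $T$ is *valid* if it can be fired from the initial configuration $q_{\rm in}(\mathbf x_{\rm in})$, and we identify it with the resulting run.

The target is a finite union of *boxes*. For $q\in Q$, $\mathbf f\in\mathbb N^d$ and $E\subseteq\{1,\dots,d\}$, the box $(q,\mathbf f,E)$ is
$$\{q(\mathbf x)\mid \mathbf x\ge\mathbf f,\ \mathbf x[i]=\mathbf f[i]\text{ for all }i\in E\}.$$
A valid word is *accepting* if it ends in the target. The language $L(\mathcal V)\subseteq T^*$ consists of the accepting words.

**Remark III.1.** A transition of a Petri net, possibly with nested inhibitor arcs, can be split into a test, a subtraction and an addition. This changes the language by an injective morphism, which preserves and reflects context-freeness. In each of the four classical languages, acceptance of a marking $\mathbf x$ depends only on $\min(\mathbf x,M)$ for some computable $M$, so the target is a finite union of boxes. Our results on context-freeness also apply to *deterministic* labellings, where transitions leaving the same state carry distinct letters. In that case the labelled language and $L(\mathcal V)$ are images of each other under rational transductions.

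The *reachability relation* between two states is the set of ends of runs between them. A *section* is a projection of the intersection of such a relation with a semilinear relation. Our decision procedure relies on the following result.

**Theorem III.2** ([6, Theorems V.6 and VII.1]). *Emptiness and finiteness of a given section of a VASSnz are decidable in $\mathfrak F_\omega$, and in primitive recursive time for every fixed number of counters.*

## IV. Pumping Toolbox

This section contains two ways to enlarge a run. Both adapt known techniques, and we prove them in the form we need. The first is the ordering of runs due to Jančar [7] and Leroux [10], which Guttenberg [5] extended to nested zero tests. Its proof is in the appendix.

**Lemma IV.1.** *The runs of a VASSnz admit a wqo $\preceq$ with the following properties.*

1. *If $\rho\preceq\rho'$, then both runs have the same first state and the same last state, and $\mathrm{ends}(\rho)\le\mathrm{ends}(\rho')$.*
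2. *If $\rho\preceq\rho'$ and $\rho\preceq\rho''$, then there are words $u_j,\sigma_j$ such that for every $N\in\mathbb N$ the word $u_0\sigma_1^Nu_1\cdots\sigma_k^Nu_k$ is a run between these states with ends*
$$\mathrm{ends}(\rho'')+N\big(\mathrm{ends}(\rho')-\mathrm{ends}(\rho)\big).$$

Lemma IV.1 controls only the ends of the new run. The second method also controls the positions in between, but it is restricted to runs without tests. It is a non-effective variant of the decomposition of Mayr, Kosaraju and Lambert [8], [9], [16].

**Definition IV.2.** Let $(\pi_n)_{n\ge1}$ be a sequence of test-free runs. A *block decomposition* is a factorization $\pi_n=\pi_{n,1}\cdots\pi_{n,r}$ into nonempty runs, with $r$ independent of $n$, that satisfies the following. At each *junction* $b\in\{0,\dots,r\}$ the state is independent of $n$, and the vectors $\mathbf c_{n,b}$ form a steady sequence. Each *block* $(\pi_{n,b})_n$ is of one of two kinds.

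1. In a *bridge*, all $\pi_{n,b}$ consist of the same single transition.
2. In a *recurrent* block there are a set $I_b$ of counters and a finite strongly connected graph $G_b$ such that:
   - forgetting the counters of $I_b$ in all configurations turns each $\pi_{n,b}$ into a path of $G_b$;
   - the number of occurrences of every edge of $G_b$ is strictly increasing in $n$;
   - the maximum along $\pi_{n,b}$ of every counter in $I_b$ tends to infinity.

Thus a vertex of $G_b$ is a state together with values of the counters outside $I_b$, and an edge is a transition that changes these data correctly. The counters outside $I_b$ are bounded in the block, so its first and last vertex do not depend on $n$. A block decomposition remains one if we pass to a subsequence or keep only an interval of blocks.

**Lemma IV.3.** *Every infinite sequence of test-free runs has a subsequence with a block decomposition.*

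*Proof.* Let $I$ be the set of counters that are unbounded in the sequence. After forgetting $I$, only finitely many edges occur. We use lexicographic induction on $|I|$ and the number of these edges. Passing to a subsequence does not increase this measure.

If infinitely many runs are empty, take $r=0$. Otherwise we may assume that all runs are nonempty, that their first and last states are fixed, that their ends and edge counts are steady, and that the maximum of every counter in $I$ tends to infinity.

Suppose that the count of every occurring edge grows. Then $\pi_3$ uses each such edge at least twice, so each lies on a cycle. These edges therefore form a strongly connected graph, and we have one recurrent block.

Otherwise some edge occurs exactly $k\ge1$ times in every run. We make its occurrences bridges. Each of the $k+1$ remaining sequences of factors has a smaller measure, so we can decompose them one after another. A final subsequence makes all junctions steady. ∎

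The next lemma is Rackoff's argument [19], in the form used in [15]. Its proof is also in the appendix.

**Lemma IV.4.** *Let $G$ be a finite graph labelled by updates, let $J$ be a set of counters, and let $R\in\mathbb N$. Fix an initial vertex and initial values on $J$, and consider the paths that keep $J$ nonnegative. Suppose that for every $H$ there is such a path on which each counter of $J$ is at least $H$ at some position. Then there is such a path that ends with all counters of $J$ at least $R$.*

From it we obtain a version of Lambert's iteration lemma [9] that is uniform in $n$.

**Lemma IV.5** (Iteration). *For every block decomposition there is $M\ge1$ with the following property. Put $\mathbf h_b=M(\mathbf c_{2,b}-\mathbf c_{1,b})$. For each recurrent block, $G_b$ has cycles $\alpha_b,\delta_b$ at the first vertex and a cycle $\beta_b$ at the last vertex such that:*

1. *$\delta_b$ uses every edge, and $\Delta(\alpha_b)+\Delta(\delta_b)+\Delta(\beta_b)=\mathbf h_b-\mathbf h_{b-1}$.*
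2. *The vectors $\mathbf h_{b-1}+\Delta(\alpha_b)$ and $\mathbf h_b-\Delta(\beta_b)$ are at least 1 on $I_b$ and zero elsewhere.*
3. *Let $k\in\mathbb N$, and let $\eta_b$ be cycles at the first vertices with $\#\eta_b=k(\#\alpha_b+\#\delta_b+\#\beta_b)$. Then there is $C$ such that for all $N\ge C$ and all $n$, replacing each recurrent $\pi_{n,b}$ by*
$$\alpha_b^N\,\eta_b\,\delta_b^N\,\pi_{n,b}\,\beta_b^N$$
*gives a run with junction vectors $\mathbf c_{n,b}+(N+k)\mathbf h_b$.*
4. *In this run, the counters of $I_b$ are at least $N-C$ from the end of $\alpha_b^N$ to the start of $\beta_b^N$. The same bound holds along $\alpha_b^N$ for the counters that grow at junction $b-1$, and along $\beta_b^N$ for those that grow at junction $b$.*

*Proof.* Fix a recurrent block. Let $J$ consist of the counters of $I_b$ that are constant at junction $b-1$. The paths $\pi_{n,b}$ satisfy the hypothesis of Lemma IV.4. Apply that lemma with $R>\|\mathbf c_{1,b-1}\|+A|G_b|$, where $|G_b|$ is the number of vertices, and then return to the first vertex along a simple path. The resulting cycle $\alpha_b$ keeps $J$ nonnegative and has effect at least 1 on $J$.

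The other counters of $I_b$ grow at junction $b-1$. Hence for large $M$, the cycle $\alpha_b$ can be fired from $\mathbf c_{1,b-1}+\mathbf h_{b-1}$ and satisfies (2). Reversing all edges gives a cycle $\beta_b$ that can be fired backwards from $\mathbf c_{1,b}+\mathbf h_b$ and satisfies (2).

The vector $\#\pi_{2,b}-\#\pi_{1,b}$ is balanced and at least 1. For large $M$, so is $M(\#\pi_{2,b}-\#\pi_{1,b})-\#\alpha_b-\#\beta_b$. Euler's lemma turns it into a cycle $\delta_b$, and (1) follows. We choose one $M$ for all blocks.

It remains to prove (3) and (4). At a bridge we have $\mathbf h_b=\mathbf h_{b-1}$, so there is nothing to check. In a recurrent block the counters outside $I_b$ are part of the vertices, so they stay nonnegative. Let $C$ be $A$ times the greatest length of any of the cycles $\alpha_b,\beta_b,\delta_b,\eta_b$. Put $\mathbf a=\mathbf h_{b-1}+\Delta(\alpha_b)$ and $\mathbf a'=\mathbf h_b-\Delta(\beta_b)$. After $j<N$ copies of $\alpha_b$ the vector is
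$$\mathbf c_{n,b-1}+(N+k-j)\mathbf h_{b-1}+j\mathbf a\ \ge\ \mathbf c_{1,b-1}+\mathbf h_{b-1},$$
so the next copy can be fired. This vector is at least $N$ on the counters that grow at junction $b-1$. The factor $\beta_b^N$ is symmetric.

After $\alpha_b^N$ the vector is at least $N$ on $I_b$. Since $\Delta(\delta_b)=\mathbf a'-\mathbf a$, the vector after $\alpha_b^N\eta_b\delta_b^j$, for $0\le j\le N$, is
$$\mathbf c_{n,b-1}+k\mathbf h_b+(N-j)\mathbf a+j\mathbf a',$$
which is again at least $N$ on $I_b$. Finally, $\pi_{n,b}$ is fired with all its vectors raised by $k\mathbf h_b+N\mathbf a'$. ∎

## V. Crossings and Context-Freeness

We now define the obstruction to context-freeness and derive the main results.

**Definition V.1.** A *crossing of size* $N>0$ in a run consists of counters $i,j$ and positions $t_1\le t_2\le t_3\le t_4$ such that
$$\mathbf x_t[i]\ge\mathbf x_{t_3}[i]+N\quad\text{for all }t\in[t_1,t_2],\tag{C1}$$
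$$\mathbf x_t[j]\ge\mathbf x_{t_1}[j]+\mathbf x_{t_4}[j]+N\quad\text{for all }t\in[t_2,t_3].\tag{C2}$$
A set of runs has *bounded crossings* if the sizes of its crossings are bounded.

Imagine that the tokens are kept on a stack. While $N$ tokens of counter $i$ are waiting, tokens of counter $j$ are pushed on top of them. The former are used by position $t_3$, when the latter are still present. The term $\mathbf x_{t_4}[j]$ says that the latter cannot be thrown away, because they are needed later.

**Example V.2.** Take one state, the updates $a=(1,0)$, $b=(-1,1)$, $c=(0,-1)$, and initial and final vector $(0,0)$. The run $a^{2n}b^{2n}c^{2n}$ has a crossing of size $n$ with $i=1$, $j=2$ and the positions $2n,3n,4n,6n$.

In contrast, take the updates $a=(1,0)$, $b=(0,1)$, $c=(-1,0)$. Let the states enforce the order $a^*b^*c^*$, and accept all configurations. The language $\{a^nb^mc^k\mid k\le n\}$ is context-free. There is no crossing, because the second counter is never decreased.

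The proof of the next lemma fixes one context for each nonterminal, as Muller and Schupp [17] do for word problems of groups.

**Lemma V.3.** *Every context-free set of valid words has bounded crossings.*

*Proof.* Take a grammar in Chomsky normal form, without useless nonterminals, for the nonempty words of the set. For each nonterminal $X$, fix a derivable sentential form $y_XXz_X$ with $y_X,z_X\in T^*$, and a word $w_X$ derived from $X$. Let $C$ bound all norms $\|\mathbf x_{\rm in}+\Delta(y_X)\|$ and $\|\Delta(w_X)\|$.

If $X$ derives $w$, then $y_Xwz_X$ is valid, so every prefix of $w$ has effect at least $-C$. Hence, whenever a node of a parse tree spans the positions $[a,b]$,
$$\mathbf x_t\ge\mathbf x_a-C\quad\text{for all }t\in[a,b].\tag{1}$$

Consider a crossing of size $N$. Conditions (C1) and (C2) force $t_1<t_2<t_3$. The lowest node whose span contains $[t_1,t_3]$ therefore has two children, spanning $[a,s]$ and $[s,b]$ with $t_1<s<t_3$.

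If $s\le t_2$, then (C1) and (1) for the right child give $N\le\mathbf x_s[i]-\mathbf x_{t_3}[i]\le C$.

If $s>t_2$, then (C2) and (1) for the left child give
$$\mathbf x_s[j]-\mathbf x_a[j]\ \ge\ \mathbf x_s[j]-\mathbf x_{t_1}[j]-C\ \ge\ \mathbf x_{t_4}[j]+N-C.$$
Let $X$ be the label of the left child, and replace its yield by $w_X$. The new word is valid. At the position corresponding to $t_4$, its counter $j$ is at most $2C-N$. Hence $N\le2C$. ∎

Our main technical result is the converse.

**Theorem V.4.** *Let $\mathcal V$ be a VASSnz. If $L(\mathcal V)$ has bounded crossings, then it is context-free.*

Its proof occupies Sections VI and VII. We first draw the consequences.

**Theorem V.5.** *Whether $L(\mathcal V)$ is context-free, for a given VASSnz $\mathcal V$, is decidable in $\mathfrak F_\omega$, and in primitive recursive time in every fixed dimension. The problem is $\mathfrak F_\omega$-hard already for Petri nets with a single final marking.*

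*Proof.* **Upper bound:** By Lemma V.3 and Theorem V.4, we must decide whether $L(\mathcal V)$ has bounded crossings. For each pair $i,j$ we build a *monitor*. This is a VASSnz that simulates $\mathcal V$, guesses $t_1,\dots,t_4$ in its states, and has eight additional untested counters.

- Three counters copy counter $i$ or $j$ and are frozen at the appropriate position. They record $z_1=\mathbf x_{t_1}[j]$, $z_3=\mathbf x_{t_3}[i]$ and $z_4=\mathbf x_{t_4}[j]$.
- One counter copies counter $i$ until $t_2$. At $t_1$, a guessed number $m$ of its tokens is moved to a further counter. The copy stays nonnegative exactly if $\mathbf x_t[i]\ge m$ for all $t\in[t_1,t_2]$.
- In the same way, two counters certify a guessed lower bound $m'$ for counter $j$ on $[t_2,t_3]$.
- The last counter receives a guessed value $N\ge1$.

Call a complete run of the monitor *good* if the simulated run is accepting and, at the end,
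$$m-z_3-N\ge0\quad\text{and}\quad m'-z_1-z_4-N\ge0.\tag{2}$$
The values of $N$ in good runs are exactly the integer sizes of crossings on $i,j$ in $L(\mathcal V)$. They form a finite union of sections, so Theorem III.2 decides whether there are finitely many.

**Lower bound:** Reachability in Petri nets is $\mathfrak F_\omega$-hard [1], [11], and $\mathfrak F_\omega$ is closed under complement. Given a net with an initial and a final marking, form its disjoint union with the first net of Example V.2. If the final marking is unreachable, then the language of the union is empty. Otherwise its projection to $\{a,b,c\}$ is the language of the example, which is not context-free by Lemma V.3. ∎

**Corollary V.6.** *$L(\mathcal V)$ is context-free if and only if its intersection with every bounded expression is context-free.*

*Proof.* One direction is closure under intersection with regular languages. For the other, suppose that $L(\mathcal V)$ is not context-free. By Theorem V.4, some monitor has good runs that end in the same box and have strictly increasing values of $N$.

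Among them are runs $\rho\preceq\rho'$ such that $N$ is larger in $\rho'$ and both left-hand sides in (2) are at least as large in $\rho'$ as in $\rho$. Lemma IV.1 with $\rho''=\rho$ yields good runs that lie in one bounded expression and have unbounded $N$. The runs of $\mathcal V$ that they simulate also lie in one bounded expression. Its intersection with $L(\mathcal V)$ is not context-free by Lemma V.3. ∎

## VI. Simulating VASS by Pushdown Automata

This section proves Theorem V.4 for VASS. We first describe the curves that a stack can follow, then compare them with runs, and finally build the automaton.

**Curves:** A *curve* is a continuous map from a compact interval to $\mathbb R^d$. The curve of a run interpolates $t\mapsto\mathbf x_t$ linearly. Curves $P$ and $P'$ are *$B$-close* if there are continuous nondecreasing surjections $\varphi,\varphi'$ from $[0,1]$ onto their domains such that $\|P(\varphi(\tau))-P'(\varphi'(\tau))\|\le B$ for all $\tau$. Definition V.1 applies to curves, with real positions and real sizes.

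**Definition VI.1.** A curve $S$ is *laminar* if every closed subinterval of its domain contains a point $s$ such that $S(s)\le S(t)$ for all $t$ in that subinterval. A curve $P$ is *nested* if $P=g+S$, where $g$ is a nondecreasing curve starting at $\mathbf 0$ and $S$ is a nonnegative laminar curve.

Here $S$ stands for the tokens on the stack and $g$ for the discarded ones. Composing with a map $\varphi$ as above preserves nestedness.

**Definition VI.2.** A *pump* of a VASS consists of an accepting run $u_0\sigma_1u_1\cdots\sigma_ku_k$ in which the $\sigma_j$ are cycles, a target box $(q,\mathbf f,E)$ in which this run ends, and positive rational weights $\lambda_1,\dots,\lambda_k$. We require that all vectors
$$\mathbf p_j=\lambda_1\Delta(\sigma_1)+\dots+\lambda_j\Delta(\sigma_j)$$
are nonnegative and that $\mathbf p_k$ is zero on $E$. The *curve of the pump* is the polygonal line through $\mathbf p_0=\mathbf 0,\mathbf p_1,\dots,\mathbf p_k$.

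**Lemma VI.3.** *If the language of a VASS has bounded crossings, then the curve of every pump is nested.*

*Proof.* **Pump curves have no crossings:** Let $P$ be the curve of a pump, and let $n$ be a common multiple of the denominators of its weights. Consider the word
$$u_0\sigma_1^{1+n\lambda_1}u_1\cdots\sigma_k^{1+n\lambda_k}u_k.$$
Compared with the original run, $u_j$ is shifted by $n\mathbf p_j$, and each copy of $\sigma_j$ is shifted by a vector on the segment from $n\mathbf p_{j-1}$ to $n\mathbf p_j$. So the word is accepting, and its curve is $B$-close to $nP$ for some $B$ independent of $n$. A crossing of $P$ of size $\varepsilon>0$ would give crossings of size $n\varepsilon-O(1)$ in these runs. Hence $P$ has no crossing.

**Matching two segments:** We prove nestedness by induction on $k$. If all segments $\mathbf p_e-\mathbf p_{e-1}$ are nonnegative, take $g=P$ and $S=\mathbf 0$. Otherwise let $\mathbf w$ be the first segment with a negative entry. Since $\mathbf p_1\ge\mathbf 0$, it is immediately preceded by a segment $\mathbf v\ge\mathbf 0$.

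Let $\kappa$ be the minimum of $\mathbf v[i]/(-\mathbf w[i])$ over all $i$ with $\mathbf w[i]<0$, and fix an $i$ that attains it. Put $(\mu,\nu)=(1,\kappa)$ if $\kappa\le1$, and $(\mu,\nu)=(1/\kappa,1)$ otherwise. Then
$$\mathbf u:=\mu\mathbf v+\nu\mathbf w\ge\mathbf 0\quad\text{and}\quad\mathbf u[i]=0.$$
Let $[s,t]$ be the interval on which $P$ traverses the last $\mu$-fraction of $\mathbf v$ and the first $\nu$-fraction of $\mathbf w$. Thus $P(t)=P(s)+\mathbf u$.

We claim that $P(t')\ge\mathbf u$ for all $t'\ge t$. Suppose that $P(t')[j]<\mathbf u[j]$. Then $t'>t$, and
$$P(t)[j]>P(s)[j]+P(t')[j].\tag{3}$$

- If $\nu>0$, then coordinate $i$ of $P$ is strictly larger on the open interval $(s,t)$ than at $t$. Choose $t_1$ slightly after $s$, choose $t_2$ slightly before $t$, and put $t_3=t$.
- If $\nu=0$, then coordinate $i$ is constant on $[s,t]$ and strictly decreases immediately after $t$. Put $t_1=s$ and $t_2=t$, and choose $t_3$ slightly after $t$.

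In both cases put $t_4=t'$. Then (C1) holds with some positive size, and by (3) and continuity so does (C2). This contradicts the first part and proves the claim.

**Induction step:** Multiply the weights of the two segments by $1-\mu$ and $1-\nu$. At least one weight becomes zero, and we absorb the cycles of weight zero into the words $u_j$. The new polygonal line $P'$ arises from $P$ by deleting $[s,t]$ and subtracting $\mathbf u$ from the rest after $t$. By the claim, $P'$ is nonnegative. The claim also gives $\mathbf 0\le\mathbf u\le\mathbf p_k$, so the last point of $P'$ is zero on $E$. Hence $P'$ is the curve of a pump with fewer cycles, and $P'=g'+S'$ is nested.

We decompose $P$ using $(g',S')$ before $s$ and $(g'+\mathbf u,S')$ after $t$. If $\nu=0$, then on $[s,t]$ we let $g$ increase linearly by $\mathbf u$ and keep $S$ constant. If $\nu>0$, then along $\mu\mathbf v$ we let $S$ increase by $\mu\mathbf v$ and keep $g$ constant. Along $\nu\mathbf w$ we then let $S$ decrease linearly by $\mu\mathbf v$ while $g$ increases linearly by $\mathbf u$.

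In both cases $P=g+S$, and only laminarity needs checking. On $[s,t]$ the values of $S$ are totally ordered and at least $S(s)=S(t)$. This settles the intervals inside $[s,t]$. Any other interval either avoids $[s,t]$ or contains $s$ or $t$, so it inherits a least point from $S'$. ∎

The next lemma does not assume bounded crossings.

**Lemma VI.4.** *For every VASS there is $B$ such that the curve of every accepting run is $B$-close to the curve of a pump.*

*Proof.* Suppose not. Then there are accepting runs $\pi_n$ whose curves are not $n$-close to any pump curve. After passing to a subsequence, they end in the same box $(q,\mathbf f,E)$ and have a block decomposition. Take $\mathbf h_b,\alpha_b,\delta_b,\beta_b$ from Lemma IV.5. Note that $\mathbf h_0=\mathbf 0$ and that $\mathbf h_r$ is zero on $E$.

Fix an integer $R$ that exceeds both the length of $\pi_{1,b}$ and $\|\mathbf c_{1,b-1}\|+A|G_b|$, for every recurrent block $b$. For each $n$ we construct a pump whose distance from $\pi_n$ is bounded independently of $n$. This is the desired contradiction.

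**The cycles:** In a recurrent block, read $\pi_{n,b}$ as a path of $G_b$, and erase each cycle as soon as it is closed. Let $\gamma_1,\dots,\gamma_m$ be the erased cycles in order, and let $\xi$ be the simple path that remains. The vector $R\cdot\#\delta_b+\#\xi-\#\pi_{1,b}$ is balanced and at least 1, so it equals $\#\theta$ for some cycle $\theta$. The block contributes the cycles
$$\alpha_b,\ \gamma_1,\ \dots,\ \gamma_m,\ \theta,\ \beta_b\qquad\text{with weights}\qquad R,\ 1,\ \dots,\ 1,\ 1,\ R.$$
Bridges contribute nothing.

**The partial sums:** The weighted edge counts of a recurrent block add up to
$$R(\#\alpha_b+\#\delta_b+\#\beta_b)+\#\pi_{n,b}-\#\pi_{1,b}.$$
By induction on $b$, the weighted sum of effects up to junction $b$ is therefore
$$\mathbf c_{n,b}-\mathbf c_{1,b}+R\mathbf h_b.\tag{4}$$
This vector is nonnegative, and for $b=r$ it is zero on $E$. Just before $\beta_b$ the sum is
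$$\mathbf c_{n,b}-\mathbf c_{1,b}+R(\mathbf h_b-\Delta(\beta_b)),\tag{5}$$
which is nonnegative by Lemma IV.5(2).

Now take any position of $\pi_{n,b}$, with vector $\mathbf x$. Suppose that $\gamma_1,\dots,\gamma_j$ have been erased by then, leaving a simple path $\xi'$. The sum after $\alpha_b,\gamma_1,\dots,\gamma_j$ is
$$\mathbf x-\Delta(\xi')-\mathbf c_{1,b-1}+R(\mathbf h_{b-1}+\Delta(\alpha_b)).\tag{6}$$
It is nonnegative on $I_b$ by the choice of $R$. It is zero outside $I_b$, since there (4) is zero at junction $b-1$ and cycles of $G_b$ have no effect. So all partial sums are nonnegative.

Formulas (4)–(6) also match the partial sums with the positions of $\pi_n$. This matching respects the order and covers all sums and all positions. Matched vectors differ by an amount that is bounded independently of $n$. By linear interpolation, the two polygonal lines are $B$-close for some $B$ independent of $n$.

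**The accepting run:** It remains to find an accepting run that contains the listed cycles as disjoint factors in the right order. Since $G_b$ is strongly connected, some cycle at its first vertex contains $\gamma_1,\dots,\gamma_m,\theta$ in this way. For a large $k$, common to all blocks, Euler's lemma extends it to a cycle $\eta_b$ with $\#\eta_b=k(\#\alpha_b+\#\delta_b+\#\beta_b)$. Lemma IV.5(3) now gives the required run. It is accepting because $\mathbf h_0=\mathbf 0$ and $\mathbf h_r$ is nonnegative and zero on $E$. ∎

**Recap:** If crossings are bounded, then all accepting runs are within a fixed distance of nested curves. We still have to show that a pushdown automaton can check validity and acceptance exactly, despite this error.

**The automaton:** Call a sequence $\mathbf y_0,\dots,\mathbf y_m$ in $\mathbb N^d$ *$K$-tame* if $\mathbf y_t\ge\mathbf y_s-K$ holds whenever $s\le t$ and $s$ minimizes $\mathrm{sum}(\mathbf y_v)$ over $v\in[s,t]$. We use the following sufficient condition.

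> (∗) If every interval of indices contains an index $u$ such that $\mathbf y_v\ge\mathbf y_u-K$ for all $v$ in the interval, then the sequence is $dK$-tame.

Indeed, for $s,t$ as above take such a $u\in[s,t]$. From $\mathbf y_s\ge\mathbf y_u-K$ and $\mathrm{sum}(\mathbf y_s)\le\mathrm{sum}(\mathbf y_u)$ we get $\mathbf y_s\le\mathbf y_u+(d-1)K\le\mathbf y_t+dK$.

**Lemma VI.5.** *For all $K,M,D\in\mathbb N$ and $\mathbf y_0\in\mathbb N^d$ one can construct a deterministic pushdown automaton that reads steps $\mathbf y_{t+1}-\mathbf y_t\in\mathbb Z^d$ of norm at most $D$ and behaves as follows. Unless it has blocked, its state determines $\min(\mathbf y_t,M)$. It does not block on $K$-tame sequences.*

*Proof.* At time $t$, call $s\le t$ a *record* if $\mathrm{sum}(\mathbf y_s)<\mathrm{sum}(\mathbf y_v)$ for all $s<v\le t$. Let $\mathbf z_1,\dots,\mathbf z_r=\mathbf y_t$ be the vectors at the records, and put $\mathbf z_0=\mathbf 0$. Let $\mathbf m_j$ be the componentwise maximum of $\mathbf z_0,\dots,\mathbf z_j$. For $1\le j\le r$, the $j$-th stack cell holds
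$$\mathbf z_j-\mathbf z_{j-1},\qquad\mathbf m_j-\mathbf z_j,\qquad\min(\mathbf m_j,M+K).$$

On a $K$-tame sequence these data are bounded. We have $\mathbf z_j\ge\mathbf z_i-K$ for $i<j$, so the second component lies in $[0,K]^d$. Moreover, $\mathrm{sum}(\mathbf z_1)\le\mathrm{sum}(\mathbf y_0)$. The record that follows a record $s$ minimizes the sum over $[s+1,t]$, so its sum is at most $\mathrm{sum}(\mathbf y_s)+dD$. Hence the first component has norm at most $\mathrm{sum}(\mathbf y_0)+d(D+K)$. The automaton blocks whenever it would have to write a cell that violates one of these two bounds.

On reading a step, the automaton keeps $\mathbf e=\mathbf y_{t+1}-\mathbf z_j$ in its state, where $j$ is the current stack height. It pops as long as $j\ge1$ and $\mathrm{sum}(\mathbf e)\le0$. The sums of $\mathbf z_1,\dots,\mathbf z_r$ strictly increase, so at most $dD+1$ cells are popped and $\mathbf e$ stays bounded. It then pushes the cell for $\mathbf z_{j+1}=\mathbf y_{t+1}$. This cell is determined by $\mathbf e$ and the cell below (all zero if $j=0$), because
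$$\mathbf m_{j+1}=\mathbf m_j+\max\big(\mathbf e-(\mathbf m_j-\mathbf z_j),\,0\big).$$
Finally, the top cell determines
$$\min(\mathbf z_r,M)=\min\big(\min(\mathbf m_r,M+K)-(\mathbf m_r-\mathbf z_r),\,M\big).\qquad∎$$

**Lemma VI.6.** *Suppose that for some $B\in\mathbb N$ the curve of every accepting run is $B$-close to a nested curve. Then $L(\mathcal V)$ is context-free.*

*Proof.* Put $C=A+B$ and $K=d(2C+2)$. Choose $M$ such that $M-C$ exceeds all entries of the vectors $\mathbf f$ in the target boxes.

The pushdown automaton follows a path of $\mathcal V$ from $q_{\rm in}$. Let $\mathbf x$ be $\mathbf x_{\rm in}$ plus the effect read so far. The automaton also guesses a vector $\mathbf g$, initially $\mathbf 0$. In each move it reads at most one transition and increases $\mathbf g$ by a vector from $\{0,1\}^d$. It keeps $\min(\mathbf g,M)$ in its state, and it feeds the steps of
$$\mathbf y=\mathbf x-\mathbf g+C$$
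to the automaton of Lemma VI.5, with $D=A+1$. It rejects if that automaton blocks or if $\mathbf y$ has a negative entry.

As long as it has not rejected, it knows $\min(\mathbf y+\mathbf g,M)$, and hence $\min(\mathbf x,M-C)$. With this it checks that every transition can be fired and that the last configuration lies in the target. So it accepts only words of $L(\mathcal V)$.

Conversely, let $P$ be the curve of an accepting run. By assumption $\|P(\varphi(\tau))-g(\tau)-S(\tau)\|\le B$ on $[0,1]$, for suitable $\varphi$ and curves $g,S$ as in Definition VI.1. Choose $0=\tau_0<\dots<\tau_k=1$ such that $\varphi$ and all coordinates of $g$ and $S$ vary by at most 1 on each $[\tau_e,\tau_{e+1}]$. Let the automaton have read $\lfloor\varphi(\tau_e)\rfloor$ transitions and guessed $\mathbf g=\lfloor g(\tau_e)\rfloor$ after $e$ moves. Then
$$S(\tau_e)\le\mathbf y_e\le S(\tau_e)+2C+1.$$
In particular $\mathbf y_e\ge\mathbf 0$.

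Given an interval of indices, take a least point of $S$ on the corresponding real interval, and an adjacent sample point $\tau_u$ in that interval. Then $\mathbf y_e\ge\mathbf y_u-(2C+2)$ for all $e$ in the interval. By (∗) the sequence is $K$-tame, so the automaton accepts. ∎

Lemmas VI.3, VI.4 and VI.6 prove Theorem V.4 for VASS. We note that for finite targets no tokens need to be discarded, even in the presence of tests.

**Proposition VI.7.** *Let $\mathcal V$ be a VASSnz with a finite target. If $L(\mathcal V)$ is context-free, then one can compute a deterministic pushdown automaton for it.*

*Proof.* We reuse the proof of Lemma V.3. All words $y_Xwz_X$ end in the finite target, so we may assume that $C$ also bounds $\|\Delta(w)\|$ for every word $w$ derived from a nonterminal.

Take an interval with at least three positions in an accepting run. Let $[a,s]$ and $[s,b]$ be the spans of the children of the lowest node containing it, so that $s$ lies in the interval. By (1) and $\mathbf x_a\ge\mathbf x_s-C$, we have $\mathbf x_t\ge\mathbf x_s-2C$ for all $t\in[a,b]$. In a shorter interval the first position has this property. By (∗), all accepting runs are $2dC$-tame.

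A suitable $K$ can be found by trying $K=0,1,2,\dots$ and applying Theorem III.2. A violation of $K$-tameness at positions $s,t$ on counter $i$ is detected with three additional counters. One follows $\mathrm{sum}(\mathbf x_v)-\mathrm{sum}(\mathbf x_s)$ for $v\in[s,t]$, and two record $\mathbf x_s[i]$ and $\mathbf x_t[i]$. Given $K$, the automaton of Lemma VI.5 with $\mathbf y_t=\mathbf x_t$ and large $M$ checks validity and acceptance deterministically. ∎

## VII. Eliminating Zero Tests

We now prove Theorem V.4 by induction on the level. The case of level 0 was treated in Section VI. Let $\mathcal V$ have level $\ell\ge1$, and let $L(\mathcal V)$ have bounded crossings. By closure under union we may assume that the target is a single box $(q,\mathbf f,E)$.

As in [5], [6], [20], we cut runs at their tests and treat parts of the runs in between as single operations. Bounded crossings will allow us to replace the parts on which counter 1 is large by short paths. Counter 1 can then be stored in the state.

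**Setup:** An *excursion* of an accepting run is a maximal test-free factor that is followed by a test. Every test involves counter 1. So an excursion starts with counter 1 equal to 0 or $\mathbf x_{\rm in}[1]$, and it ends with counter 1 equal to 0.

For a nonempty test-free path $w$ from a state $p$ to a state $p'$, let $\mathrm{need}(w)$ be the least vector from which $w$ can be fired. For a set $J$ of counters, let $U(w,J)$ be the set of test-free paths that lead from $p(\mathrm{need}(w))$ to the box
$$\big(p',\ \mathrm{need}(w)+\Delta(w),\ \{1,\dots,d\}\setminus J\big).$$
These paths can be fired wherever $w$ can. They have the same effect as $w$, apart from a possible surplus on $J$.

An occurrence of $w$ in an accepting run is *$J$-free* if no counter of $J$ belongs to $E$ or is tested after the occurrence.

**Lemma VII.1.** *Replacing a $J$-free occurrence of $w$ in an accepting run by a path of $U(w,J)$ gives an accepting run. If such an occurrence exists, then $U(w,J)$ is context-free.*

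*Proof.* The replacement raises all later vectors by a nonnegative vector that is zero outside $J$. This affects neither the later tests nor acceptance.

For the second statement, fix one occurrence. Every run of $U(w,J)$ then appears in an accepting run of $\mathcal V$, shifted by a fixed vector $\mathbf o$. The shift reduces the size of a crossing by at most $\|\mathbf o\|$. So $U(w,J)$ is the language of a VASS and has bounded crossings, and Section VI applies. ∎

Call a sequence $(e_n)$ of test-free runs a *hill* if counter 1 is unbounded on it and it has a block decomposition in which counter 1 is constant at the two outer junctions and grows at all inner ones.

In a hill, counter 1 is unbounded on every block, so $1\in I_b$ for all recurrent blocks. The first and the last block are recurrent, because a counter that is constant at one end of a bridge is bounded on that bridge.

**Lemma VII.2.** *Let $u_ne_nv_n$, for $n\ge1$, be accepting runs such that $(e_n)$ is a hill. Then there are $w$ and $J$ such that for infinitely many $n$ the run $u_nwv_n$ is accepting, this occurrence of $w$ is $J$-free, and $e_n\in U(w,J)$.*

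*Proof.* Let $m_{n,j}$ be the minimum of counter $j$ along $v_n$. We claim that there is $D\ge0$ such that for all $n$ and $j$,
$$\text{(a)}\quad\mathrm{need}(e_n)[j]\le D,\qquad\qquad\text{(b)}\quad\Delta(e_n)[j]-m_{n,j}\le D.$$

**Lifting the hill:** Suppose that for some $j$, one of the two left-hand sides tends to infinity along a subsequence. Split $v_n=v_n'v_n''$ at a position where counter $j$ equals $m_{n,j}$. Pass to a further subsequence on which $u_n$, $v'_n$ and $v''_n$ are all nondecreasing for $\preceq$.

Apply Lemma IV.5 to the hill, with $k=0$ and empty cycles $\eta_b$, and let $N\ge C$. This gives a run with ends
$$\mathrm{ends}(e_n)+NM\big(\mathrm{ends}(e_2)-\mathrm{ends}(e_1)\big).$$
Lemma IV.1 gives runs whose ends satisfy the same formula with $u$, $v'$ or $v''$ in place of $e$. The four runs fit together. Their concatenation $\rho_{n,N}$ starts in the initial configuration and ends in the box, so it is accepting.

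We name five positions $s\le s'\le t'\le t\le z$ of $\rho_{n,N}$:

- the lifted hill occupies $[s,t]$;
- its prefix $\alpha_1^N$ occupies $[s,s']$, and its suffix $\beta_r^N$ occupies $[t',t]$;
- $z$ separates the runs obtained from $v'_n$ and $v''_n$.

At $s$ and $t$, counter 1 is at most a constant $\kappa$ that depends on neither $n$ nor $N$. On $[s',t']$ it is at least $N-C$, by Lemma IV.5(3) and (4) and the definition of a hill.

For fixed $N$, the following quantities are bounded independently of $n$: the lengths of $[s,s']$ and $[t',t]$, the shifts at $s$, $t$ and $z$ relative to the original run, and the shifts of the original blocks of $e_n$. All these blocks lie inside $[s',t']$.

**Proof of (a):** If $\mathrm{need}(e_n)[j]\to\infty$, then counter $j$ falls inside $e_n$ below its initial value by an amount that tends to infinity. For fixed $N$ and large $n$ there is hence a position $y\in[s',t']$ such that counter $j$ is at least $\mathbf x_y[j]+N$ on $[s,s']$. The positions $s,s',y,t$ then form a crossing of size $N-C-2\kappa$, with counter $j$ in (C1) and counter 1 in (C2).

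**Proof of (b):** If $\Delta(e_n)[j]-m_{n,j}\to\infty$, then for fixed $N$ and large $n$, counter $j$ is at least $\mathbf x_{s'}[j]+\mathbf x_z[j]+N$ on $[t',t]$. The positions $s',t',t,z$ then form a crossing of size $N-C-\kappa$, with counter 1 in (C1) and counter $j$ in (C2).

Since $N$ can be arbitrarily large, both cases contradict bounded crossings. This proves the claim.

**Choosing $w$:** By (a), we can pass to a subsequence on which $\mathrm{need}(e_n)$ is constant and $\Delta(e_n)$ is steady. Let $J$ be the set of coordinates on which $\Delta(e_n)$ grows. Choose $w=e_{n_0}$ such that $\Delta(w)[j]>D+\|\mathbf f\|$ for all $j\in J$. Then $e_n\in U(w,J)$ for all $n\ge n_0$.

Replacing $e_n$ by $w$ changes the vectors along $v_n$ only on $J$. By (b), each counter $j\in J$ stays at least
$$m_{n,j}-\Delta(e_n)[j]+\Delta(w)[j]\ \ge\ \Delta(w)[j]-D\ >\ \|\mathbf f\|.$$
The original values were at least as large, so $j$ is not tested in $v_n$ and $j\notin E$. Hence $u_nwv_n$ is accepting and the occurrence of $w$ is $J$-free. ∎

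A *$K$-contraction* of an excursion replaces some disjoint factors $e$ of the excursion by paths $w$ of length at most $K$, subject to three conditions:

1. The resulting run is accepting.
2. For each replacement there is a set $J$ such that the new occurrence of $w$ is $J$-free and $e\in U(w,J)$.
3. Counter 1 is at most $K$ along the new excursion.

Since a test follows the excursion, we always have $1\notin J$. Therefore counter 1 does not change outside the replaced factors.

**Lemma VII.3.** *There is $K$ such that every excursion of every accepting run has a $K$-contraction.*

*Proof.* Otherwise, for every $n$ some excursion $\pi_n$ of an accepting run has no $n$-contraction. Pass to a subsequence with a block decomposition. Counter 1 is constant at the two outer junctions. Cut $\pi_n$ at all junctions where counter 1 is constant. On each of the finitely many resulting sequences of factors, either counter 1 is bounded or the sequence is a hill.

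Apply Lemma VII.2 to the hills from the last to the first, each time performing the replacement and passing to a subsequence. A replacement does not change any configuration to its left, so the earlier hills remain hills. It also preserves $J$-freeness of the occurrences to its right.

In the end we have used finitely many fixed paths $w$, and counter 1 is bounded along the new excursions. So infinitely many $\pi_n$ have a $K$-contraction for the same $K$, a contradiction. ∎

*Proof of Theorem V.4.* Take $K$ from Lemma VII.3. Let $L_K$ be the set of accepting runs in which counter 1 is at most $K$ at every position that precedes some test.

We first show that $L_K$ is context-free. Store counter 1 additionally in the state, as long as it has not exceeded $K$. Once it has, disable all tests. Allow a test of level $m$ only if the stored value is 0, and let it check just the counters $2,\dots,m$. For $m=1$ it becomes the update $\mathbf 0$.

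Counter 1 is now untested, and we move it to the last position. This gives a VASSnz of level $\ell-1$. Its accepting runs carry the same counter values as the runs of $L_K$, so they have bounded crossings. By induction its language is context-free, and $L_K$ is a morphic image of it.

Next apply to $L_K$ the rational transduction that replaces some disjoint $J$-free occurrences of paths $w$ of length at most $K$ by new letters $[w,J]$. A finite transducer can check $J$-freeness, since this depends only on $E$ and on the later tests. Then substitute $U(w,J)$ for each letter $[w,J]$. By Lemma VII.1, the resulting language $L'$ is context-free and contained in $L(\mathcal V)$.

Conversely, take an accepting run and contract its excursions one after another by Lemma VII.3. Each contraction leaves the transitions of the other excursions unchanged, as well as the values of counter 1 along them. The final run therefore lies in $L_K$. Undoing the replacements shows that the original run lies in $L'$. Hence $L(\mathcal V)=L'$. ∎

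## VIII. Conclusion

We have shown that large crossings are the only obstruction to context-freeness, for all four classical acceptance conditions and even with nested zero tests (Lemma V.3 and Theorem V.4). This makes context-freeness decidable, and Ackermann-complete for reachability languages (Theorem V.5).

Three questions remain. 1) The constants in Lemmas VI.4 and VII.3 come from compactness. The decision procedure does not need them, but we construct a pushdown automaton effectively only for finite targets. Can this be done for all unions of boxes, and how large must the automaton be? 2) Is every context-free language $L(\mathcal V)$ deterministic, also when the target is infinite? 3) Does the ExpSpace bound of [14] extend from trace languages to covering languages of VASS?

## References

[1] W. Czerwiński and Ł. Orlikowski. Reachability in vector addition systems is Ackermann-complete. FOCS 2021.

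[2] J. Esparza and M. Nielsen. Decidability issues for Petri nets – a survey. *J. Inf. Process. Cybern.* 30(3), 1994. arXiv:2411.01592.

[3] S. Ginsburg. *The Mathematical Theory of Context-Free Languages*. McGraw-Hill, 1966.

[4] A. Ginzburg and M. Yoeli. Vector addition systems and regular languages. *J. Comput. Syst. Sci.* 20, 1980.

[5] R. Guttenberg. Flattability of priority vector addition systems. ICALP 2024. arXiv:2402.09185.

[6] R. Guttenberg, W. Czerwiński and S. Lasota. Reachability and related problems in vector addition systems with nested zero tests. LICS 2025. arXiv:2502.07660.

[7] P. Jančar. Decidability of a temporal logic problem for Petri nets. *Theor. Comput. Sci.* 74, 1990.

[8] S. R. Kosaraju. Decidability of reachability in vector addition systems. STOC 1982.

[9] J.-L. Lambert. A structure to decide reachability in Petri nets. *Theor. Comput. Sci.* 99, 1992.

[10] J. Leroux. Vector addition system reachability problem: a short self-contained proof. POPL 2011.

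[11] J. Leroux. The reachability problem for Petri nets is not primitive recursive. FOCS 2021.

[12] J. Leroux, V. Penelle and G. Sutre. On the context-freeness problem for vector addition systems. LICS 2013.

[13] J. Leroux, V. Penelle and G. Sutre. The context-freeness problem is coNP-complete for flat counter systems. ATVA 2014.

[14] J. Leroux, M. Praveen and G. Sutre. A relational trace logic for vector addition systems with application to context-freeness. CONCUR 2013.

[15] J. Leroux and S. Schmitz. Reachability in vector addition systems is primitive-recursive in fixed dimension. LICS 2019.

[16] E. W. Mayr. An algorithm for the general Petri net reachability problem. STOC 1981.

[17] D. E. Muller and P. E. Schupp. Groups, the theory of ends, and context-free languages. *J. Comput. Syst. Sci.* 26, 1983.

[18] J. L. Peterson. *Petri Net Theory and the Modeling of Systems*. Prentice-Hall, 1981.

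[19] C. Rackoff. The covering and boundedness problems for vector addition systems. *Theor. Comput. Sci.* 6, 1978.

[20] K. Reinhardt. Reachability in Petri nets with inhibitor arcs. *Electron. Notes Theor. Comput. Sci.* 223, 2008.

[21] S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Trans. Comput. Theory* 8(1), 2016.

[22] S. R. Schwer. The context-freeness of the languages associated with vector addition systems is decidable. *Theor. Comput. Sci.* 98, 1992.

[23] R. Valk and G. Vidal-Naquet. Petri nets and regular languages. *J. Comput. Syst. Sci.* 23, 1981.

## Appendix

### A. Appendix of Section IV

*Proof of Lemma IV.1.* Call a wqo on a set of runs *additive* if it has the two properties of the lemma. The new runs in property (2) may be arbitrary runs of the VASSnz.

Runs of length one have an additive wqo: require the same transition and compare the first vectors. Additive wqos also pass to finite disjoint unions. They pass to concatenations of a fixed number of factors as well, by fixing one factorization of each run and comparing factor by factor.

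**Arbitrary concatenations:** Let $\ell\ge0$. Let $\mathcal R$ be a set of runs with an additive wqo, such that all runs in $\mathcal R$ use only tests of level at most $\ell$, and start and end with the counters $1,\dots,\ell$ equal to zero. We show that the concatenations of runs from $\mathcal R$ have an additive wqo.

Fix one factorization of each concatenation. Compare the sequences of factors by Higman's embedding, and in addition require property (1). This is a wqo.

Let $\rho=e_1\cdots e_m$, with vectors $\mathbf c_0,\dots,\mathbf c_m$ at the ends of its factors, and let $\rho\preceq\rho'$. Then $\rho'=\sigma'_0e'_1\sigma'_1\cdots e'_m\sigma'_m$ with $e_p\preceq e'_p$. Each $\sigma'_p$ is a cycle leading from $\mathbf c_p+\mathbf a'_p$ to $\mathbf c_p+\mathbf b'_p$, where $\mathbf a'_p$ and $\mathbf b'_p$ are nonnegative and zero on the counters $1,\dots,\ell$. We use double primes in the same way for a run $\rho''\succeq\rho$.

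Any of these cycles can be shifted by a nonnegative vector that is zero on $1,\dots,\ell$. Shift $\sigma''_p$ by $N\mathbf a'_p$. For $0\le j<N$, shift copy number $j+1$ of $\sigma'_p$ by $\mathbf b''_p+(N-1-j)\mathbf a'_p+j\mathbf b'_p$. This shows that $\sigma''_p(\sigma'_p)^N$ leads from $\mathbf c_p+\mathbf a''_p+N\mathbf a'_p$ to $\mathbf c_p+\mathbf b''_p+N\mathbf b'_p$.

Additivity for $e_p,e'_p,e''_p$ gives runs of the required form from $\mathbf c_{p-1}+\mathbf b''_{p-1}+N\mathbf b'_{p-1}$ to $\mathbf c_p+\mathbf a''_p+N\mathbf a'_p$. Concatenating all these runs proves property (2).

**Induction on the level:** We show that the runs whose tests have level at most $\ell$ admit an additive wqo. For $\ell=0$ they are concatenations, possibly empty, of single updates.

For $\ell>0$, the runs without a test of level $\ell$ are covered by induction. Any other run consists of a prefix, a middle part and a suffix, where the middle part extends from the first to the last test of level $\ell$. The prefix and the suffix are covered by induction. The middle part is a concatenation of single tests of level $\ell$ and of runs with only lower tests. All these factors start and end with the counters $1,\dots,\ell$ equal to zero, so the preceding construction applies. ∎

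*Proof of Lemma IV.4.* We prove the following by induction on $k=|J|$. There are numbers $H_k$ and $L_k$, independent of the initial vertex and values, with this property: if each counter of $J$ is at least $H_k$ somewhere on one path that keeps $J$ nonnegative, then some such path of length at most $L_k$ ends with all counters of $J$ at least $R$.

For $k=0$ take $H_0=L_0=0$. For $k>0$ put
$$H_k=\max(H_{k-1},\,R+AL_{k-1}),\qquad L_k=|G|\,H_k^{\,k}+L_{k-1}.$$
Consider the first position at which some counter $i\in J$ is at least $H_k$. Before it, all counters of $J$ are below $H_k$. By removing repetitions of the vertex and the values on $J$, we reach the same vertex and values in at most $|G|H_k^{\,k}$ steps.

Every other counter of $J$ is at least $H_{k-1}$ at this position or later. By induction, a continuation of length at most $L_{k-1}$ keeps $J\setminus\{i\}$ nonnegative and ends with all these counters at least $R$. Along it, counter $i$ stays at least $H_k-AL_{k-1}\ge R$. ∎
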